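\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Nest}{\mathcal{N}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A Direct Proof of the Prime Factorization of Meanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belousov showed that every open meander is built in a unique way from iterated snakes and irreducible meanders. We give a short self-contained proof. The factorization is written down explicitly, and its existence and uniqueness both follow from one observation about intervals in two linear orders.

\smallskip
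\noindent\textbf{Keywords:} meander, plane curve, factorization, common interval.
\end{abstract}

\maketitle

\section{Introduction}
Two simple arcs in a disk that meet finitely many times form a meander (see Figure~\ref{fig}, and Section~\ref{sec: definitions} for precise definitions). The problem of counting meanders goes back to V.~Arnol'd~\cite{Arn88}. Yu.~Belousov reduced it to the counting of irreducible meanders. His main theorem~\cite[Theorem~3]{Bel26} says that every meander, with tangencies allowed, is described by exactly one tree of insertions whose vertices are irreducible meanders and iterated snakes, no two iterated snakes being adjacent.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.42]
\draw[help lines] (5.5,0) circle (5.5);
\draw[thick] (0,0) -- (11,0);
\draw[very thick, line join=round] (0.332,1.881) to[out=0,in=90] (2,0)
  arc (180:0:2.5) arc (0:180:2) arc (180:360:0.5) arc (180:0:0.5)
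  arc (0:-180:2) arc (180:360:2.5) arc (180:360:2) arc (0:180:0.5)
  arc (0:-180:0.5) to[out=90,in=180] (10.668,1.881);
\fill (0.332,1.881) circle (0.15) node[left] {$p_1$};
\fill (0,0) circle (0.15) node[left] {$p_2$};
\fill (10.668,1.881) circle (0.15) node[right] {$p_3$};
\fill (11,0) circle (0.15) node[right] {$p_4$};
\end{tikzpicture}
\caption{A meander with six crossings and four touches.}
\label{fig}
\end{figure}

The proof in~\cite{Bel26} passes through a finer normal form. Snakes are classified, and disjointness lemmas are proved for maximal snakes and for irreducible submeanders. These pieces are then cut out layer by layer, the resulting tree is shown to be unique by induction on its depth, and adjacent snakes are merged. A similar cutting procedure is sketched in~\cite{Bel22}.

In this paper, we prove the theorem without these steps (Theorem~\ref{thm: main}). We describe the irreducible factors directly, as certain partitions of sets of intersections, and observe that no submeander can straddle such a partition (Lemma~\ref{lem: main}). These partitions therefore fit into one tree, and every admissible tree must contain them all.

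The closest earlier ideas come from the theory of modular decomposition~\cite{Gal67,CHM81}, in particular from the substitution decomposition of permutations~\cite{AA05,BCMR08}. There, simple permutations play the role of irreducible meanders, and separable permutations~\cite{BBL98} that of iterated snakes. The encoding of trees by nested sets is standard in that theory. Lemma~\ref{lem: main} is a version of the known fact that a partition with a prime quotient consists of strong modules, and Lemma~\ref{lem: snakes} corresponds to a known description of separable permutations. Our point is that these two facts have direct proofs of a few lines, and that they suffice. The substitution decomposition theorem itself, with its case analysis and its normalization of sums and skew sums, is not needed.

Section~\ref{sec: definitions} recalls the definitions, and Section~\ref{sec: decomposition} contains the whole proof. Section~\ref{sec: snakes} is a supplement that recovers the finer normal form. We assume only elementary plane topology.

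\section{Basic definitions}\label{sec: definitions}
\begin{definition}\label{def: meander}
A \emph{meander} $M$ consists of a closed disk $D$, four distinct points $p_1,\dots,p_4\in\partial D$, and two smooth properly embedded arcs, $m$ from $p_1$ to $p_3$ and $l$ from $p_2$ to $p_4$. The pair $p_1,p_2$ must not separate $p_3$ from $p_4$ on $\partial D$, and the set $X(M)=m\cap l$ of \emph{intersections} must be finite and non-empty. Its cardinality is the \emph{total order} of $M$. Meanders are considered up to homeomorphisms that respect $m$, $l$, and each $p_i$.
\end{definition}

An intersection is a \emph{crossing} if $m$ passes there from one side of $l$ to the other, and a \emph{touch} otherwise. The \emph{parity} of a meander, or of a set of intersections, is the parity of its number of crossings.

\subsection{Meander permutation}
The set $X(M)$ has two linear orders, along $l$ and along $m$. Numbering it along $l$ and reading the numbers along $m$ gives the \emph{permutation} of $M$.

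\begin{remark}\label{rem: code}
The two orders and the set of crossings determine $M$. Indeed, they prescribe the ends of each arc of $m\setminus l$, and whether it lies on the same side of $l$ as $p_1$. In each half-disk, arcs with disjoint interiors are determined by their ends, up to a homeomorphism fixed on the boundary.
\end{remark}

\subsection{Submeanders and insertion}
A \emph{submeander} of $M$ is a meander formed by a disk $D'\subseteq D$ and the arcs $m'=m\cap D'$ and $l'=l\cap D'$. Its point $p_1'$ is the point where $m$ enters $D'$. If the submeander is even, Definition~\ref{def: meander} leaves exactly one choice of $p_2'$. If it is odd, $p_2'$ is the end of $l'$ that faces the last intersection visited by $m$ before $D'$ (or faces $p_2$, if there is none). We write $\Sub(M)$ for the collection of sets $X(M')$, where $M'$ runs over the submeanders of $M$.

Let $Q$ be a meander with intersections $x_1,\dots,x_r$, listed along $l$, and let $M_i$ be a meander of the same parity as $\{x_i\}$. Remove disjoint small submeanders around the points $x_i$ and glue in the meanders $M_i$, matching the four marked points. The result of this \emph{insertion} is denoted by $Q(M_1,\dots,M_r)$. In each of its two orders, the sets $X(M_i)$ are intervals arranged like the points $x_i$. Inside $X(M_i)$ the order along $m$ is kept. The order along $l$ is kept or reversed, and which of these happens depends only on $Q$ and $i$.

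\begin{remark}
In~\cite{Bel26} the rule for $p_2'$ is worded without reference to parity. In the even case we let Definition~\ref{def: meander} take precedence, as is done in~\cite{Bel22}. In the odd case \cite{Bel22} always takes the end facing $p_2$. Our proof works for either convention.
\end{remark}

\subsection{Tree presentations}
A meander of total order one has only the empty presentation. A \emph{presentation} of any other meander $M$ is an expression $M=Q(M_1,\dots,M_r)$ with $r\geq2$, together with a presentation of each $M_i$. We view it as a rooted tree: the root has the \emph{label} $Q$, and the tree of $M_i$, if non-empty, is attached to the root by an edge marked $x_i$.

\begin{definition}
A meander $M$ of total order $N\geq2$ is
\begin{itemize}
\item \emph{irreducible} if $N\geq3$ and $|\Sub(M)|=N+1$;
\item a \emph{snake} if $|\Sub(M)|=N(N+1)/2$;
\item an \emph{iterated snake} if it has a presentation whose labels are all snakes (see also Remark~\ref{rem: same}).
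\end{itemize}
A presentation is \emph{canonical} if each label is an irreducible meander or an iterated snake, and no edge joins two iterated snakes.
\end{definition}

\section{Decomposition}\label{sec: decomposition}
We first translate presentations into families of sets. After that, only the two orders are used.

\subsection{Preliminary lemmas}
A \emph{block} of $M$ is a non-empty subset of $X(M)$ that is an interval in both orders. By a \emph{partition} we always mean a partition of some block into at least two blocks. Its parts are ordered along $l$ and along $m$, and a union of parts is a block exactly when these parts are consecutive in both orders.

A \emph{nest} is a family of blocks that includes $X(M)$ and all singletons, and in which any two members are nested or disjoint. Each member $B$ with $|B|>1$ is partitioned by the maximal members properly contained in it. We call this partition the \emph{vertex} at $B$, and join it by an edge to the vertex at each of its non-singleton parts. This gives a rooted tree whose edges correspond to the members other than $X(M)$ and the singletons.

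\begin{lemma}\label{lem: dictionary}
$\Sub(M)$ is the set of blocks of $M$. The presentations of $M$ correspond bijectively to its nests, with the same trees. The intersections of the label of a vertex $P$ are the parts of $P$ with their two orders, up to reversal of the order along $l$.
\end{lemma}
\begin{proof}
The intersections of a submeander form a block, since $l'$ and $m'$ are connected. Conversely, given a block $B$, let $K_B$ be the union of the shortest subarcs of $l$ and of $m$ that contain $B$. This is a connected plane graph, and it contains no intersections outside $B$. So the four remaining pieces of $l$ and $m$ avoid $K_B$. As they reach $\partial D$, they lie in its outer face. Fill in the inner faces of $K_B$ and take a thin regular neighborhood. We obtain a disk that meets each of $l$ and $m$ in one arc, and so a submeander with the set of intersections $B$. For disjoint blocks these disks can be chosen disjoint, since each graph lies in the outer face of the others.

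Now let $\{B_1,\dots,B_r\}$ be a partition of $X(M)$, listed along $l$. In the disk of each $B_i$, replace the two arcs by arcs with the same ends and a single intersection: a crossing if $B_i$ is odd, and a touch if it is even. This gives a meander $Q$ and an expression $M=Q(M_1,\dots,M_r)$ with $X(M_i)=B_i$. Such an expression is unique by Remark~\ref{rem: code}. Indeed, the partition determines the orders and crossings of $Q$. In turn, $Q$ determines the direction of $l$ in each $M_i$, and hence the orders and crossings of $M_i$.

The blocks of $M_i$ are the blocks of $M$ contained in $B_i$. Thus a nest of $M$ amounts to a partition of $X(M)$ together with a nest of each $M_i$. This is the recursion that defines presentations, and the lemma follows by induction.
\end{proof}

\begin{definition}
A partition with $r$ parts is \emph{irreducible} if $r\geq3$ and no union of $j$ parts with $1<j<r$ is a block. A partition $R$ \emph{lies in} a vertex $P$ if every part of $R$ is a union of parts of $P$.
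\end{definition}

By Lemma~\ref{lem: dictionary}, the blocks of the label of $P$ correspond to the blocks of $M$ that are unions of parts of $P$. Hence the irreducible partitions in the label are just the irreducible partitions lying in $P$. The label is an irreducible meander exactly when $P$ is irreducible, and in that case no other partition lies in $P$.

The next lemma is the main step.

\begin{lemma}\label{lem: main}
Let $R$ be an irreducible partition of a block $A$.
\begin{enumerate}
\item[(a)] A block that meets $A$ either contains $A$ or is contained in a part of $R$.
\item[(b)] In every nest, $R$ lies in some vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each part of $R$ is between two other parts in at least one of the orders. Otherwise the remaining parts would be consecutive in both orders, and their union would be a block.

Let $C$ be a block that meets $A$. The parts it meets are consecutive in both orders, so it meets either one part or all of them. In the first case, $C$ is contained in that part, because in one of the orders it misses the neighboring parts on both sides. In the second case, every part is between two points of $C$ in one of the orders, so $C\supseteq A$.

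(b) Let $P$ be the vertex at the smallest member of the nest that contains $A$. The parts of $P$ cover $A$, and none of them contains $A$. By~(a), each of them that meets $A$ is contained in a part of $R$. So $R$ lies in $P$.
\end{proof}

\begin{lemma}\label{lem: snakes}
A meander of total order at least two is an iterated snake if and only if none of its blocks has an irreducible partition.
\end{lemma}
\begin{proof}
In a snake, all $N(N+1)/2$ intervals along $l$ are blocks. So the first two parts of any partition form a block, and no partition is irreducible. By Lemma~\ref{lem: main}(b), an iterated snake has no irreducible partitions either.

Conversely, take a nest that is maximal under inclusion. Each of its vertices is irreducible or has two parts, since otherwise a union of some of its parts could be added to the nest. So if there are no irreducible partitions, all labels have total order two, and such meanders are snakes.
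\end{proof}

\begin{remark}\label{rem: same}
In~\cite{Bel26} an iterated snake is defined by the absence of irreducible labels in one particular presentation by snakes and irreducible meanders. This gives the same class: by Lemma~\ref{lem: snakes}, if one presentation has only snakes as labels, then no presentation has an irreducible label.
\end{remark}

\subsection{Description of the factorization}
Let $\Nest(M)$ consist of $X(M)$, the singletons, and, for every irreducible partition $A=A_1\sqcup\dots\sqcup A_r$, the blocks $A,A_1,\dots,A_r$.

\begin{example}
The meander in Figure~\ref{fig} has the permutation $(2,7,3,4,5,1,6,10,9,8)$. Its only irreducible partition is
\[
\{1,\dots,7\}=\{1\}\sqcup\{2\}\sqcup\{3,4,5\}\sqcup\{6\}\sqcup\{7\}.
\]
So the tree of $\Nest(M)$ is a path with three vertices. Starting from the root, the labels are an iterated snake $(1,4,3,2)$, an irreducible meander $(2,5,3,1,4)$, and a snake $(3,2,1)$, which is entered from the right.
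\end{example}

\begin{thm}[Belousov]\label{thm: main}
Every meander $M$ has exactly one canonical presentation. Its nest is $\Nest(M)$.
\end{thm}
\begin{proof}
\emph{Existence.} Let $A=A_1\sqcup\dots\sqcup A_r$ be an irreducible partition. By Lemma~\ref{lem: main}(a), each of $A,A_1,\dots,A_r$ is nested with or disjoint from every block, and the $A_i$ are the maximal blocks properly contained in $A$. Hence $\Nest(M)$ is a nest, and every irreducible partition is one of its vertices.

A vertex of a nest never lies in a different vertex. So no irreducible partition lies in any of the remaining vertices, and their labels are iterated snakes by Lemma~\ref{lem: snakes}. By the definition of $\Nest(M)$, every edge has an irreducible end, and the label of this end is not an iterated snake, again by Lemma~\ref{lem: snakes}. Thus the presentation is canonical.

\emph{Uniqueness.} Let $\Nest$ be the nest of a canonical presentation, and let $R$ be an irreducible partition. By Lemma~\ref{lem: main}(b), $R$ lies in a vertex $P$ of $\Nest$. By Lemma~\ref{lem: snakes}, the label of $P$ is not an iterated snake. So $P$ is irreducible, and $R=P$. This proves that $\Nest(M)\subseteq\Nest$.

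Conversely, a member of $\Nest$ other than $X(M)$ and the singletons corresponds to an edge, and one end of this edge is irreducible. So this member is the union or a part of an irreducible partition. Hence $\Nest=\Nest(M)$.
\end{proof}

\section{Iterated snakes}\label{sec: snakes}
The proof of the main theorem is complete. For comparison with~\cite{Bel26}, we now show how to split the iterated snakes further into snakes.

In a snake, neighbors along $l$ are also neighbors along $m$, so the two orders coincide or are opposite. Conversely, a meander of total order at least two with such orders is a snake. Give a partition the \emph{sign} $+$ if the two orders of its parts in $M$ coincide, and $-$ if they are opposite. Thus the vertices that have a sign are those labeled by snakes. All signed partitions of a given block have the same sign, as one sees by comparing along $m$ its two extreme points on $l$.

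\begin{prop}
Every meander has exactly one presentation by snakes and irreducible meanders in which no edge joins two vertices of the same sign.
\end{prop}
\begin{proof}
The labels of a maximal nest are snakes or irreducible, as in the proof of Lemma~\ref{lem: snakes}. If an edge joins two vertices of the same sign, delete the corresponding member. The two vertices merge into one of that sign. Repeating this proves existence.

For uniqueness, it suffices to show that a member $B$ determines the vertex $P$ at $B$. If $B$ has an irreducible partition, this partition is $P$, as in the proof of Theorem~\ref{thm: main}. Otherwise $P$ has a sign, and cutting $l$ between any two consecutive parts divides $B$ into two blocks. No other cut does so. Indeed, such a cut inside a part $A$ would also divide $A$ into two blocks, with the same sign. By Lemma~\ref{lem: main}(a), $A$ would have no irreducible partition, so the vertex at $A$ would have the sign of $P$, which is excluded. Hence $P$ is obtained by making all the cuts that divide $B$ into two blocks.
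\end{proof}

In~\cite[Theorem~2]{Bel26} the restriction is phrased as a ban on inserting a direct snake, that is, one whose two orders coincide, into a snake. It becomes the restriction above when $l$ in the inserted snake is read in the direction in which its parent runs.

\end{document}
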